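# Site–bond phase curves beyond inclusion: a Hammersley inequality for the S∪B model, ordering of Archimedean lattices, and crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres and Ramirez-Pastor simulated the phase curves of the S∩B and S∪B models on the eleven Archimedean lattices. They found that the curves follow the inclusion order and that two pairs cross. We give a rigorous theory of ordering and crossing that does not need inclusion. The main result is the S∪B counterpart of Hammersley's inequality. On every graph, the percolating region is increasing in the bond density and an explicit eigenvalue λ, and λ lies between the two pure thresholds along the phase curve. On the Archimedean lattices these inequalities are strict. They order pairs that inclusion cannot compare, such as honeycomb and kagome, and they give the S∪B curve exactly to second order at its pure bond end. Conversely, this monotonicity is the only constraint on periodic planar lattices, apart from site density above 1/2 in the S∩B model. In particular, two phase curves can change order any number of times.

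## I. Introduction

Let $G$ be an infinite, connected, locally finite simple graph. Each site is occupied with probability $s$ and each bond with probability $b$, all independently. We write $\sigma_v,\beta_e\in\{0,1\}$ for the occupation variables and put $q=1-b$. Two rules decide whether an edge $e=uv$ is *open*:

- **S∩B model:** $\beta_e=\sigma_u=\sigma_v=1$.
- **S∪B model:** $\beta_e=1$, or $\sigma_u=\sigma_v=1$.

The graph *percolates* at $(s,b)$ if it has an infinite open path with positive probability. Its phase curve is $s_c(b)=\inf\{s:G\text{ percolates at }(s,b)\}$, with $\inf\emptyset=1$, and $b_c(s)$ is defined in the same way. Both models contain the pure site and pure bond problems, whose thresholds we denote by $P_{s,c}$ and $P_{b,c}$.

The S∩B model has a long rigorous history. Hammersley [1] proved that its percolation probability satisfies
$$P(sb,1)\le P(s,b)\le P(1,sb), \tag{1}$$
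so that $P_{b,c}\le sb\le P_{s,c}$ on the phase curve. Grimmett and Stacey [2] used mixed percolation to prove $P_{b,c}<P_{s,c}$ for a large class of graphs. Chayes and Schonmann [3] studied the curve through differential inequalities. Tarasevich and van der Marck [4] simulated many lattices and suggested that the two pure thresholds fix the whole curve.

González et al. [5] studied the S∪B model by simulation and by finite-cell approximations. We know of no analogue of (1) for it. Here open edges are correlated through their endpoints, and a path may pass through vacant sites. Comparisons with the pure problems exist for other models with random site weights [6].

Parviainen and Wierman [7] determined which Archimedean lattices are subgraphs of which. Wierman [8] constructed pairs of graphs whose site and bond thresholds are in opposite orders, and Parviainen [9] found two such Archimedean pairs numerically. Torres and Ramirez-Pastor [10] then simulated all eleven curves in both models. They observed that the curves respect inclusion, and they linked the two inversions to crossings.

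This leaves two questions: what orders the curves when there is no inclusion, and which crossing patterns are possible? Section II states the monotonicity theorem, and Section III proves it. Section IV applies it to the Archimedean lattices. Section V proves its converse. The S∩B half of Sections III and IV A is in substance contained in [1–3], and is included because we treat the two models together.

## II. The tree parameter

### A. Definition

In each model, let $\lambda$ be the exponential rate of the probability that a long path is open. We pair it with a second coordinate $\mu$ and fix a parameter domain $Q$.

In the **S∩B model**, put $\lambda=sb$, $\mu=s$ and $Q=(0,1]^2$.

In the **S∪B model**, put $\mu=b$ and $Q=(0,1)^2$. Let $\pi_0=1-s$ and $\pi_1=s$. An edge whose endpoints have states $i,j$ is open with probability $K(i,j)$, where $K(1,1)=1$ and $K(i,j)=b$ otherwise. Then $\lambda$ is the largest eigenvalue of $T(i,j)=K(i,j)\pi_j$, which is the larger root of
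$$(\lambda-b)(\lambda-sq)=s^2bq. \tag{2}$$
In particular $\lambda(s,0)=s$, $\lambda(0,b)=b$ and $\lambda(1,b)=1$.

Write the positive eigenvector as $h=(1,r)$. The eigenvalue equations give
$$\lambda=b(1-s+sr),\qquad \lambda r=(1-s)b+sr,\qquad \lambda(r-1)=srq, \tag{3}$$
so $r>1$. The quotient $\sum\pi_i\pi_jK(i,j)h_ih_j/\sum\pi_ih_i^2$ equals $\lambda$ and is stationary in $h$. Differentiating it gives
$$\partial_s\lambda=\frac{\lambda(r^2-1)}{1-s+sr^2},\qquad \partial_b\lambda=\frac{(1-s)(1-s+2sr)}{1-s+sr^2}.$$
By (3),
$$\kappa:=\frac{\partial_s\lambda}{\partial_b\lambda}=\frac{q\,sr(r+1)}{(1-s)(1-s+2sr)}. \tag{4}$$

In both models, $(\lambda,\mu)$ are smooth coordinates that map the open unit square onto an open triangle. The triangle is $\{0<\lambda<\mu<1\}$ for S∩B and $\{0<\mu<\lambda<1\}$ for S∪B. Increasing $\mu$ at fixed $\lambda$ leads from the pure site problem to the pure bond problem. For $X,Y\in Q$, write
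$$X\preceq Y\quad\Longleftrightarrow\quad \lambda(X)\le\lambda(Y)\ \text{ and }\ \mu(X)\le\mu(Y).$$

### B. Main result

**Theorem 1.** *For every graph $G$, in either model:*

*(a) If $G$ percolates at $X\in Q$ and $X\preceq Y\in Q$, then $G$ percolates at $Y$.*

*(b) In $Q$, the graph does not percolate where $\lambda<P_{b,c}$, and it percolates where $\lambda>P_{s,c}$.*

On a tree of coordination number $z\ge3$, both pure thresholds equal $1/(z-1)$. The phase curve is then exactly $\lambda=1/(z-1)$, so both bounds in (b) are attained.

## III. Monotonicity of the percolating region

### A. Preliminaries

Fix a site $v_0$ and exhaust $G$ by finite connected subgraphs $G_n$. Let $\partial G_n$ be the set of sites of $G_n$ that meet an edge outside $G_n$, and assume $v_0\notin\partial G_n$. Let $\theta_n$ be the probability that $v_0\leftrightarrow\partial G_n$ inside $G_n$.

Form $\hat G$ from $G_n$ by adding a terminal $o$ joined to $v_0$ and a terminal $t$ joined to every site of $\partial G_n$. The terminals are frozen:

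- In the S∪B model, both are vacant.
- In the S∩B model, both are occupied, and so is the bond $ov_0$.

Put $f=f_n=\mathbb P(o\leftrightarrow t)$. This is a polynomial, increasing in $s$ and in $b$, and $b^2\theta_n\le f_n\le\theta_n$. So for $b>0$, the graph percolates if and only if $\inf_nf_n>0$.

For a site $v$ of $G_n$, let $L$ and $R$ be the open clusters of $o$ and $t$ in $\hat G-v$. Call $v$ a *fork* if $L\ne R$, at least one neighbour of $v$ lies in $L$, and at least two occupied neighbours lie in $R$. This event does not depend on $\sigma_v$ or on the bonds at $v$. Put
$$\Phi=\sum_v\mathbb P(v\text{ is a fork}).$$
Throughout Sections III B–D we take $0<s,b<1$.

### B. Occupation of a connected site

In the S∪B model, a site that is connected to a terminal is more likely to be occupied than a typical site. The next lemma shows that this bias never exceeds its value at the end of a long path.

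**Lemma 2.** *Consider the S∪B model on a finite graph in which some sites, including a site $o$, are frozen vacant. For every unfrozen site $u$,*
$$\mathbb P(o\leftrightarrow u\mid\sigma_u=1)\le r\,\mathbb P(o\leftrightarrow u\mid\sigma_u=0).$$

*Proof.* Put $\alpha=sr/(1-s)$. The claim says that, given $o\leftrightarrow u$, the odds of $\sigma_u=1$ are at most $\alpha$.

First take a self-avoiding path $\gamma=(u_0=o,u_1,\dots,u_m=u)$, and let $O_\gamma$ be the event that it is open. Let $\omega_k$ be the odds that $u_k$ is occupied, given that the first $k$ edges are open. If $u_k$ is frozen, then $\omega_k=0$. Otherwise
$$\omega_k=\frac{s}{1-s}\cdot\frac{b+\omega_{k-1}}{b(1+\omega_{k-1})}.$$
The right side increases with $\omega_{k-1}$, and by (3) it has $\alpha$ as a fixed point. Since $\omega_0=0$, we get $\omega_m\le\alpha$.

Now list the self-avoiding paths from $o$ to $u$ in any order. Let $D_\gamma$ be the event that every path earlier than $\gamma$ has a closed edge outside $\gamma$. The events $O_\gamma\cap D_\gamma$ partition $\{o\leftrightarrow u\}$. Each $D_\gamma$ is decreasing in the site variables and the bond variables outside $\gamma$.

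Given $O_\gamma$, the law of these variables is the product measure reweighted by $\prod_kK(\sigma_{u_{k-1}},\sigma_{u_k})$. It satisfies the FKG lattice condition [11], because
$$K(1,1)K(0,0)=b\ge b^2=K(1,0)K(0,1).$$
Therefore
$$\mathbb P(\sigma_u=1\mid O_\gamma\cap D_\gamma)\le\mathbb P(\sigma_u=1\mid O_\gamma)\le\frac{\alpha}{1+\alpha}.$$
Averaging over $\gamma$ proves the claim. ∎

We shall combine this with a Markov property. Condition on the open cluster of a terminal, together with the variables inside it. An edge leaving the cluster is closed exactly when its bond is vacant and its endpoints are not both occupied. So the rest of the graph carries an S∪B model in which the neighbours of the occupied sites of the cluster are frozen vacant. Lemma 2 applies to that model.

### C. Differential inequality in the S∪B model

**Proposition 3.** *If every site of $G_n$ has at most $z$ neighbours in $\hat G$, then*
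$$\kappa\,\partial_bf-\partial_sf\ge bq^z\,\Phi. \tag{5}$$

*Proof.* **Step 1: the site derivative.** Fix $v$ and reveal every variable except $\sigma_v$ and the bonds at $v$. If $L=R$, set all the quantities below equal to zero. Otherwise, let $v$ have $a$ neighbours in $L$, of which $a_1$ are occupied, and $c$ neighbours in $R$, of which $c_1$ are occupied.

Let $x_j$ and $y_j$ be the probabilities that $v$ has an open edge to $L$ and to $R$, respectively, when $\sigma_v=j$. Then
$$x_0=1-q^a,\qquad \Delta x:=x_1-x_0=q^a\mathbf 1_{\{a_1\ge1\}},$$
and similarly for $y$. Russo's formula gives
$$\partial_sf=\sum_v\mathbb E[x_1y_1-x_0y_0]=\sum_v\mathbb E[\Delta x\,y_0+x_0\,\Delta y+\Delta x\,\Delta y].$$

Condition on $L$ and the variables inside it, with $t\notin L$. This determines $\Delta x$. The conditional mean of $y_j$ is the probability that $t\leftrightarrow v$ in $\hat G-L$ given $\sigma_v=j$. Lemma 2 therefore gives
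$$\mathbb E[\Delta x\,\Delta y]\le(r-1)\,\mathbb E[\Delta x\,y_0].$$
Conditioning on $R$ instead gives $\mathbb E[\Delta x\,\Delta y]\le(r-1)\,\mathbb E[x_0\,\Delta y]$. Averaging the two bounds,
$$\partial_sf\le\frac{r+1}2\sum_v\mathbb E[\Delta x\,y_0+x_0\,\Delta y]. \tag{6}$$

**Step 2: the bond derivative.** Let $C_{ij}$ be the expected number of ordered pairs $(u,v)$ of adjacent sites of $\hat G$ such that
$$o\leftrightarrow u,\quad v\leftrightarrow t,\quad o\not\leftrightarrow t,\quad \sigma_u=i,\quad\sigma_v=j.$$
The edge $uv$ is then closed, so $C_{11}=0$. By Russo's formula,
$$q\,\partial_bf=C_{00}+C_{10}+C_{01}. \tag{7}$$

Fix $(u,v)$. Condition on $\beta_{uv}=0$ and on the cluster of $t$ in $\hat G-uv$, with its variables. Suppose that this cluster contains $v$, that $v$ is vacant, and that the cluster contains neither $o$ nor $u$. The edge $uv$ is closed whatever $\sigma_u$ is. The only remaining requirement is that $o\leftrightarrow u$ outside the cluster.

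Either $u$ is frozen vacant or Lemma 2 applies to it. Hence $C_{10}\le\frac{sr}{1-s}C_{00}$. By symmetry the same bound holds for $C_{01}$. With (7), this yields
$$C_{10}+C_{01}\le\frac{2sr}{1-s+2sr}\;q\,\partial_bf. \tag{8}$$

**Step 3: comparison.** A site $v$ of $G_n$ is the second member of a pair counted by $C_{10}$ when four conditions hold: $v$ is vacant, its $a$ edges to $L$ are closed, it has an open edge to $R$, and $a_1\ge1$. It then belongs to exactly $a_1$ such pairs. Hence
$$C_{10}\ge(1-s)\sum_v\mathbb E[a_1q^ay_0]\ge(1-s)\sum_v\mathbb E[\Delta x\,y_0].$$
In the same way, $C_{01}\ge(1-s)\sum_v\mathbb E[x_0c_1q^c]$. At a fork we have $x_0\ge b$ and $c_1q^c\ge\Delta y+q^z$. Therefore
$$\frac{C_{10}+C_{01}}{1-s}\ge\sum_v\mathbb E[\Delta x\,y_0+x_0\,\Delta y]+bq^z\Phi.$$
Combining this with (6), (8) and (4),
$$\partial_sf+\frac{r+1}2\,bq^z\Phi\le\frac{r+1}{2(1-s)}\cdot\frac{2sr}{1-s+2sr}\,q\,\partial_bf=\kappa\,\partial_bf.$$
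Since $r>1$, this proves (5). ∎

### D. Differential inequality in the S∩B model

By Russo's formula, $s\,\partial_sf$ and $b\,\partial_bf$ are the expected numbers of occupied pivotal sites and bonds, counting only unfrozen variables.

Send each occupied pivotal bond to its endpoint on the side of $o$. This endpoint is an occupied pivotal site. The map is injective, because all these bonds lie on one self-avoiding path.

Suppose that a fork is occupied, together with one bond to $L$ and two bonds to $R$. It is then pivotal, but it is not in the image of the map. Hence
$$s\,\partial_sf-b\,\partial_bf\ge sb^3\,\Phi. \tag{9}$$

### E. Proof of Theorem 1

In the coordinates $(\lambda,\mu)$,
$$\begin{aligned}
\text{S∪B:}&\quad \partial_\lambda f=\partial_sf/\partial_s\lambda, &\quad \partial_\mu f&=\partial_bf-\partial_sf/\kappa,\\
\text{S∩B:}&\quad \partial_\lambda f=\partial_bf/s, &\quad \partial_\mu f&=\partial_sf-(b/s)\,\partial_bf.
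\end{aligned}\tag{10}$$
All four quantities are nonnegative, by (5) and (9). The coordinate triangle is convex and $f_n$ is continuous up to the boundary. So $X\preceq Y$ implies $f_n(X)\le f_n(Y)$ for every $n$, which proves (a).

In the S∩B model, (b) follows from $(\lambda,1)\preceq(s,b)\preceq(1,\lambda)$, where points are written as (site density, bond density).

In the S∪B model, follow the level curve of $\lambda$ to its end. This gives $f_n(s,b)\le f_n(0,\lambda)$. So percolation at $(s,b)$ implies pure bond percolation at density $\lambda$, and hence $\lambda\ge P_{b,c}$.

Finally, suppose $\lambda(s,b)>P_{s,c}$. Choose $s_0$ strictly between these two numbers. For small $\varepsilon>0$ we have $(s_0,\varepsilon)\preceq(s,b)$. The graph percolates at $(s_0,\varepsilon)$ through its occupied sites alone, so (a) applies. ∎

## IV. Phase curves of the Archimedean lattices

### A. Strict monotonicity

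**Theorem 4.** *Let $G$ be an Archimedean lattice, in either model, and let $X,Y$ lie in the open unit square.*

*(a) If $X$ is a limit of percolating points, then $\lambda(X)>P_{b,c}$. If $X$ is a limit of non-percolating points, then $\lambda(X)<P_{s,c}$.*

*(b) If $X$ and $Y$ lie on the boundary of the percolating region and $\mu(X)<\mu(Y)$, then $\lambda(X)>\lambda(Y)$.*

*Proof.* Take each $G_n$ to be a union of face boundaries. We first show that
$$\partial_sf\le C\,\Phi, \tag{11}$$
with $C$ independent of $n$ and uniform on compact subsets of the open square. The argument is a local modification in the style of Aizenman and Grimmett [12].

Let $v$ be occupied and pivotal, and let $\gamma$ be an open self-avoiding path from $o$ to $t$. Every such path passes through $v$. The site $v$ is not adjacent to both terminals, so some edge of $\gamma$ at $v$ belongs to $G_n$. Let $\Gamma\subset G_n$ be a face boundary containing that edge.

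Let $w$ and $w'$ be the first and last sites of $\gamma$ on $\Gamma$. They are distinct. Let $\Pi$ be the path $\Gamma-w$. Modify the configuration so that:

1. both ends of $\Pi$ are occupied;
2. the open edges of $\hat G-w$ that touch $\Pi$ are exactly the edges of $\Pi$ and the edge by which $\gamma$ leaves $w'$;
3. all other edges of $\hat G-w$ keep their states.

In the S∩B model, it suffices to occupy the sites of $\Pi$ and reset the bonds touching $\Pi$. The frozen bond $ov_0$ causes no difficulty, since $v_0\in\Gamma$ forces $v_0=w$.

In the S∪B model, occupy the two ends of $\Pi$. Vacate all other non-terminal sites on $\Pi$ or adjacent to it. On each edge touching these sites or the two ends, occupy the bond exactly when that edge is to be open. If the two ends are adjacent, then $\Gamma$ is a triangle and their common edge already belongs to $\Pi$.

Because $v\in\Gamma$, no open path avoiding $\Gamma$ joins $o$ to $t$. So in the new configuration the clusters of $o$ and $t$ in $\hat G-w$ are distinct. The first contains the predecessor of $w$ on $\gamma$, and the second contains $\Pi$. Thus $w$ is a fork.

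Faces have at most 12 sides, so only boundedly many variables were changed, all within bounded distance of $w$. The map is therefore boundedly many-to-one and changes probabilities by a bounded factor. This proves (11).

By (5), (9), (10) and (11), on each compact set we have $\partial_\mu f_n\ge\delta\,\partial_\lambda f_n$, with $\delta>0$ independent of $n$. So $f_n$ does not decrease in any direction with $d\mu\ge0$ and $d\lambda\ge-\delta\,d\mu$. This gives the following property.

> (∗) If $\lambda(X)\le\lambda(Y)$ and $\mu(X)<\mu(Y)$, there are neighbourhoods $U\ni X$ and $U'\ni Y$ such that percolation at one point of $U$ implies percolation throughout $U'$.

Part (b) is immediate from (∗).

For the first claim of (a), choose $Y$ with the same $\lambda$ as $X$ and larger $\mu$. By (∗), a whole neighbourhood of $Y$ percolates. It contains points with $\lambda<\lambda(X)$, so Theorem 1(b) gives $P_{b,c}<\lambda(X)$.

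For the second claim, choose a point with the same $\lambda$ and smaller $\mu$. By (∗), it has a neighbourhood with no percolation. This contains points with $\lambda>\lambda(X)$, so $\lambda(X)<P_{s,c}$. ∎

### B. Ordering without inclusion

Say that $G$ *lies strictly above* $H$ if two conditions hold. First, both pure thresholds of $G$ exceed those of $H$. Second, within the open square, the closure of the percolating region of $G$ lies in the interior of that of $H$.

**Corollary 5.** *If $G$ and $H$ are Archimedean and $P_{s,c}(H)\le P_{b,c}(G)$, then $G$ lies strictly above $H$ in both models.*

*Proof.* By Theorem 4(a), every point in the closure of the percolating region of $G$ has $\lambda>P_{b,c}(G)\ge P_{s,c}(H)$. By Theorem 1(b), $H$ percolates near that point. Theorem 4(a), applied at a boundary point, also gives $P_{b,c}<P_{s,c}$ for each lattice. This orders the pure thresholds. ∎

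**Corollary 6.** *In both models, the honeycomb lattice $(6^3)$ lies strictly above the kagome lattice $(3.6.3.6)$, and $(3.12^2)$ lies strictly above $(4^4)$. Neither pair is related by inclusion.*

*Proof.* Kagome is the line graph of the honeycomb lattice, so by [13]
$$P_{s,c}(3.6.3.6)=P_{b,c}(6^3)=1-2\sin(\pi/18)\approx0.6527.$$
Also $P_{s,c}(4^4)<0.68$ by [14], and $P_{b,c}(3.12^2)>0.73$ by [15]. Corollary 5 applies to both pairs.

The only 6-cycles of kagome are its hexagonal faces, so each of its edges lies on one 6-cycle. Each honeycomb edge lies on two. The lattice $(3.12^2)$ contains triangles and $(4^4)$ does not. The reverse inclusions are excluded by coordination number. ∎

Riordan and Walters [16] gave rigorous 99.9999% confidence intervals for the thresholds that are not known exactly. We need only these endpoints.

| Lattice | Lower end for $P_{b,c}$ | Upper end for $P_{s,c}$ |
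|---|---|---|
| $(3.12^2)$ | 0.7402 | |
| $(4.6.12)$ | 0.6935 | |
| $(4.8^2)$ | 0.6766 | 0.7300 |
| $(6^3)$ | exact | 0.6973 |
| $(3.4.6.4)$ | | 0.6221 |
| $(4^4)$ | | 0.5930 |
| $(3^4.6)$ | | 0.57975 |
| $(3^2.4.3.4)$ | | 0.55105 |
| $(3^3.4^2)$ | | 0.5505 |

Together with the exact kagome value and $P_{s,c}(3^6)=1/2$ [17], Corollary 5 gives the following. *If these bounds hold, then in both models each of the four 3-coordinated lattices lies strictly above each of the other seven, and $(3.12^2)$ lies strictly above $(4.8^2)$ and $(6^3)$.*

This orders 30 pairs along their entire curves, using data at the pure points only. The further pairs not related by inclusion include the last two, and $(4.8^2)$ or $(4.6.12)$ against kagome, which has no 4-cycles.

### C. Exact shape near the pure bond point

**Theorem 7.** *In the S∪B model, on every graph of bounded degree with $P_{b,c}<1$,*
$$b_c(s)=P_{b,c}-(1-P_{b,c})\,s^2+O(s^3)\qquad(s\to0).$$

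*Proof.* Write $p=P_{b,c}$, which is positive because the degree is bounded.

*Lower bound.* Suppose that $G$ percolates at $(s,b)$, with $0<b\le p$ and $0<s<p/2$. Then $\lambda\ge p$, and (2) gives
$$(p-b)(p-s)\le s^2b(1-b).$$
Hence $p-b=O(s^2)$. Substituting this back gives $p-b\le(1-p)s^2+O(s^3)$.

*Upper bound.* Let $s\le1/2$ and $b\ge p/2$. For an edge $e=uv$ of $G_n$, let $E_e$ be the event that $v_0\not\leftrightarrow\partial G_n$ but opening $e$ would create this connection. Then $q\,\partial_b\theta_n=\sum_e\mathbb P(E_e)$. Let $F_e\subset E_e$ be the subevent on which $u$, $v$ and all their neighbours are vacant.

Take a configuration in $E_e\setminus F_e$. Vacate these sites, and occupy the bond of every previously open edge touching them. No edge changes state, so the result lies in $F_e$. The map is boundedly many-to-one and vacates at least one site. Hence
$$\mathbb P(E_e)\le(1+Cs)\,\mathbb P(F_e),$$
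where $C$ depends only on $p$ and the maximum degree.

Now take a configuration in $F_e$ and occupy $u$. Again no edge changes state. The site $v$ is now vacant and pivotal, and $u$ is its only occupied neighbour. For fixed $v$, the events obtained from different $u$ are disjoint. Each edge has two orientations, so
$$(1-s)\,\partial_s\theta_n\ge\frac{2s}{1-s}\sum_e\mathbb P(F_e),\qquad\text{and thus}\qquad\partial_s\theta_n\ge\frac{2s}{1+Cs}\,q\,\partial_b\theta_n.$$

For $b_0\in(p,1)$ and small $s$, it follows that $\theta_n$ does not decrease along the curve
$$b(s)=1-(1-b_0)\exp\int_0^s\frac{2\xi\,d\xi}{1+C\xi}.$$
The graph percolates at $(0,b_0)$, and hence along this curve. Letting $b_0\downarrow p$ gives $b_c(s)\le p-(1-p)s^2+O(s^3)$. ∎

The theorem covers all eleven lattices. With $\tau=2\sin(\pi/18)$ and the exact thresholds [13, 17], it gives, up to $O(s^3)$,
$$b_c^{(4^4)}=\tfrac12-\tfrac12s^2,\qquad b_c^{(3^6)}=\tau-(1-\tau)s^2,\qquad b_c^{(6^3)}=1-\tau-\tau s^2.$$

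## V. Crossings and inversions

### A. Which percolating regions occur

A *periodic planar lattice* is a connected simple plane graph that is invariant under two independent translations and has finitely many sites and edges per cell.

**Theorem 8.** *Fix a model, and let $\mathcal A,\mathcal B\subset Q$ be nonempty compact sets. The following are equivalent.*

*(i) Some periodic planar lattice percolates at every point of $\mathcal A$ and at no point of $\mathcal B$.*

*(ii) No $X\in\mathcal A$ and $Y\in\mathcal B$ satisfy $X\preceq Y$. In the S∩B model, moreover, $s>1/2$ on $\mathcal A$.*

*Proof.* Assume (i). The first condition of (ii) is Theorem 1(a). For the second, site percolation with $s\le1/2$ on a planar graph has either no infinite cluster or infinitely many [18]. On a periodic lattice it has at most one [19]. So there is none.

Now assume (ii). We use series–parallel amplification, an idea of Moore and Shannon [20].

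A *network* is a finite simple series–parallel graph with two non-adjacent terminals. In the S∪B model, let $p^-$ and $p^+$ be the probabilities that its terminals are connected when both are vacant and when both are occupied. In the S∩B model, let $p^-=p^+=p$ be this probability when both are occupied.

In parallel, the quantities $1-p^\pm$ multiply. For $J$ networks in series,
$$\text{S∪B:}\quad\prod_jp_j^-\le p^-\le p^+\le\prod_jp_j^+,\qquad\qquad\text{S∩B:}\quad p=s^{J-1}\prod_jp_j. \tag{12}$$

Say that $U$ is *separated from* $W$ if the ratio $\inf_Up^-/\sup_Wp^+$ is unbounded over networks. In that case, for every $\varepsilon>0$, some network has
$$p^-\ge1-\varepsilon\ \text{ on }U,\qquad p^+\le\varepsilon\ \text{ on }W. \tag{13}$$
To see this, take a network with a large ratio and put $\lceil\log(1/\varepsilon)/\inf_Up^-\rceil$ copies of it in parallel.

**Step 1: if $X\not\preceq Y$, a neighbourhood of $X$ is separated from a neighbourhood of $Y$.**

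Suppose first that $\lambda(X)>\lambda(Y)$, and use a path of $m$ edges. In the S∩B model, $p=\lambda^m/s$. In the S∪B model, $(b/r)h\le K(\cdot,j)\le h$, and applying $T^{m-1}$ gives
$$(b/r)\lambda^{m-1}\le p^-\le p^+\le r\lambda^{m-1}.$$
In both models the ratio tends to infinity with $m$.

Otherwise $\mu(X)>\mu(Y)$. Let $N_k$ consist of $k$ two-edge paths in parallel.

In the S∩B model, $s\,p(N_k)=s[1-(1-sb^2)^k]$ tends to $s$ locally uniformly. For large $k$, its infimum near $X$ exceeds its supremum near $Y$. By (12), long series of copies of $N_k$ separate the two neighbourhoods.

In the S∪B model, put three copies of $N_k$ in series. Then
$$1-p^-\le3(1-b^2)^k,\qquad 1-p^+\ge(1-s)^2(1-b^2)^k.$$
The second bound comes from the event that both junction sites are vacant and the middle copy fails. Here $b(X)>b(Y)$, so for large $k$ the infimum of $p^-$ near $X$ exceeds the supremum of $p^+$ near $Y$. Long series again separate the neighbourhoods.

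**Step 2: $\mathcal A$ is separated from $\mathcal B$.**

Fix $X\in\mathcal A$. By Step 1 and compactness, there are sets $W_1,\dots,W_J$ covering $\mathcal B$ and a compact neighbourhood $U$ of $X$ that is separated from each of them. Put the corresponding networks from (13), with $\varepsilon\le1/2$, in series. By (12), the result has $p^-\ge(s/2)^J$ on $U$ and $p^+\le\varepsilon$ on $\mathcal B$. Letting $\varepsilon\to0$ shows that $U$ is separated from $\mathcal B$.

Cover $\mathcal A$ by finitely many such sets $U$, say $I$ of them, and put their networks from (13) in parallel. The result has $p^-\ge1-\varepsilon$ on $\mathcal A$ and $p^+\le I\varepsilon$ on $\mathcal B$.

**Step 3: the lattice.**

Replace every edge of the triangular lattice by a network satisfying (13) for $\mathcal A$ and $\mathcal B$, with $\varepsilon$ small. The result is a periodic planar lattice. Given the states of the original sites, the networks conduct independently.

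On $\mathcal B$, each conducts with probability at most $\varepsilon<1/5$, so there is no percolation. On $\mathcal A$ in the S∪B model, each conducts with probability at least $1-\varepsilon$, so there is percolation. On $\mathcal A$ in the S∩B model, we obtain the triangular lattice with parameters $(s,p)$. By compactness, $sp>1/2$ for small $\varepsilon$, and Theorem 1(b) gives percolation. ∎

### B. Repeated crossings, and crossings without inversion

**Corollary 9.** *In either model and for every $k$, there are two periodic planar lattices whose phase curves change order at least $k$ times.*

*Proof.* Choose points $Z_i=(s_i,b_i)$, $0\le i\le k$, in the open square, with $b_i$ strictly increasing. In the S∪B model, make $\lambda$ strictly decreasing in $i$. In the S∩B model, make $\lambda$ strictly increasing and $s_i>1/2$ strictly decreasing. Points in small closed discs around different $Z_i$ are then incomparable under $\preceq$.

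By Theorem 8, some lattice percolates on the even discs and nowhere on the odd ones, and another does the reverse. The difference of their values of $s_c(b_i)$ alternates in sign. ∎

**Corollary 10.** *In the S∩B model, let $0<p_1<p_2<1$ and $p_2>1/2$. Let $Z=(s,b)$ satisfy $p_2<s<1$ and $p_1<sb<p_2$. For every $\varepsilon>0$ there are two periodic planar lattices, both with $|P_{b,c}-p_1|\le\varepsilon$ and $|P_{s,c}-p_2|\le\varepsilon$, such that one percolates near $Z$ and the other percolates nowhere near $Z$.*

*Proof.* For small $\varepsilon$, take
$$\mathcal A=\{(1,p_1+\varepsilon),(p_2+\varepsilon,1)\},\qquad\mathcal B=\{(1,p_1-\varepsilon),(p_2-\varepsilon,1)\}.$$
Condition (ii) holds, and it still holds when a small closed disc around $Z$ is added to either set. ∎

So the suggestion of [4] fails for periodic planar lattices: no continuous formula in the two pure thresholds can give the curve.

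Now use the non-percolating choice for $(p_1,p_2)$ and the percolating choice for $(p_1+3\varepsilon,p_2+3\varepsilon)$. The first lattice has both pure thresholds smaller, yet its curve is the higher one at $Z$. Thus curves can cross without any inversion.

### C. Coordination number three

The lattices above have large coordination numbers. In the S∩B model this is not needed for repeated crossings.

**Proposition 11.** *In the S∩B model, Corollary 9 holds with lattices of maximum degree three.*

*Proof.* Use networks whose terminals have degree one and whose other sites have degree at most three. This class is closed under series composition. It is also closed under *branching*, which puts two networks in parallel and adds a pendant edge at each end. Branching gives the connection probability $\lambda^2(p+p'-pp')$.

Work where $\Lambda:=2\lambda^2>1$. Branching a network with itself repeatedly gives $p_{j+1}=\lambda^2p_j(2-p_j)$. Hence $p_{j+1}\le\Lambda p_j$ and $1/p_{j+1}\le(1/p_j+1)/\Lambda$, so
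$$p_j\le\Lambda^jp_0,\qquad\frac1{p_j}\le\frac1{\Lambda^jp_0}+\frac1{\Lambda-1}. \tag{14}$$

Start from a chain of $m$ units, with $p_0$ of order $\varphi^m$, and take $j=\lfloor\rho m\rfloor$. Put $\chi=\log\Lambda/\log(1/\varphi)$. As $m\to\infty$, (14) shows that $p_j$ stays bounded below if $\rho\chi>1$ and tends to zero if $\rho\chi<1$. So whenever $\chi(X)>\chi(Y)$, some sequence of networks has $p$ bounded below at $X$ and tending to zero at $Y$.

We use two chains.

- For a path, $\varphi=\lambda$, and $\chi$ is strictly increasing in $\lambda$.
- For triangles joined by single edges, $\varphi=\lambda^2(1+q\lambda)$. At fixed $\lambda$, the corresponding $\chi$ is strictly decreasing in $b$.

Choose $k+1$ points with increasing $b$ on a level curve $\lambda=\ell$, with $\ell$ close to 1. Perturb them so that the first $\chi$ strictly increases along the list, while the second still strictly decreases. Replace each point by two very close points with the same $b$. Let $\mathcal A$ collect those of even index and $\mathcal B$ those of odd index. Every pair in $\mathcal A\times\mathcal B$ is then handled by one of the two chains.

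Combine the networks in series over $Y\in\mathcal B$, and then by branching over $X\in\mathcal A$. The resulting sequence has $p$ bounded below on $\mathcal A$ and tending to zero on $\mathcal B$. By (14), a fixed number of further branchings makes $p$ close to 1 on $\mathcal A$, while it still tends to zero on $\mathcal B$.

Substitute a late member of this sequence for each edge of the honeycomb lattice. Since $P_{s,c}(6^3)<1$, Theorem 1(b) shows that the result percolates on $\mathcal A$ and not on $\mathcal B$. Exchanging $\mathcal A$ and $\mathcal B$ gives the second lattice. ∎

## VI. Conclusions

1. The S∪B model obeys a sharp Hammersley-type inequality on every graph. The role of the product $sb$ is played by the root $\lambda$ of (2).
2. On every Archimedean lattice and in both models, $\lambda$ is strictly monotone along the phase curve and lies strictly between the pure thresholds in its interior.
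3. The ordering observed in [10] extends to pairs not related by inclusion. This is unconditional for $(6^3)/(3.6.3.6)$ and $(3.12^2)/(4^4)$. The larger list in Section IV B depends on the confidence intervals of [16].
4. Every Archimedean S∪B curve satisfies $b_c(s)=P_{b,c}-(1-P_{b,c})s^2+O(s^3)$.
5. For periodic planar lattices, Theorem 8 determines exactly which percolation patterns can be prescribed on compact sets. Curves can change order arbitrarily often, and they can cross without an inversion.
6. We have not ordered all Archimedean pairs, and we have not proved the two particular inversions reported in [9, 10]. These involve threshold differences below $10^{-3}$ and still rest on computation.
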